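\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\Cat}{Cat}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\nome}{\mathfrak q}
\newcommand{\eps}{\varepsilon}

\title[The scaling limit of 25314-avoiding permutations]{The scaling limit of 25314-avoiding permutations\\ is the $X$-permuton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a large uniform permutation avoiding $25314$ converges to the uniform measure on the two diagonals of the unit square. This class is defined by a single pattern and is closed under substitution. Its specification is of the branching type, which under an analyticity assumption leads to a Brownian limit. Its actual limit is the $X$-permuton, which is associated with specifications of the linear type.

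The proof goes through a bijection with planar quadrangulations carrying a height function, in which each unit of height turns the permutation by a right angle. We show that the level lines separating a few random vertices form a star with long legs. The position of each point is then governed by the lowest height met along its leg.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and background}
What does a large random permutation look like if it avoids a given pattern? The question is usually phrased in terms of \emph{permutons}, which are limits of rescaled permutation diagrams; see \cite{Survey}. For a single forbidden pattern, the answer is known for patterns of size three \cite{MP}, for monotone patterns \cite{HRS}, and for some patterns Wilf-equivalent to monotone ones \cite{HS}. In all these cases the limit is the diagonal or the antidiagonal.

Richer limits were found by Bassino, Bouvel, F\'eray, Gerin, Maazoun and Pierrot \cite{Universal,Dichotomy}. They consider classes whose substitution decomposition is described by a finite system of equations. Under connectivity, aperiodicity and analyticity assumptions, they prove a dichotomy in \cite{Dichotomy}. An essentially linear system gives a deterministic $X$-shaped permuton, and an essentially branching system gives a Brownian separable permuton.

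If $\pi$ is a simple permutation, then $\Av(\pi)$ is closed under substitution, and it has a strongly connected branching specification with three equations. These equations involve the generating series of the simple permutations of the class, which is about as hard to find as that of the class itself. The dichotomy therefore does not decide this basic case. For patterns of size five, the available information is mostly numerical \cite{CCGI}.

\subsection{Presentation of the result}
We settle the case of the simple pattern $25314$, and hence of its mirror image $41352$. Let $\mu^X$ be the uniform probability measure on the union of the two diagonals of $[0,1]^2$. This is the centered $X$-permuton of \cite{Dichotomy}.

\begin{theorem}\label{thm:main}
Let $\sigma_n$ be a uniform permutation of size $n$ avoiding $25314$. Then its permuton $\mu_{\sigma_n}$ converges to $\mu^X$ in probability.
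\end{theorem}

To our knowledge, this is the first class defined by one pattern that is shown to have a deterministic limit other than a diagonal. The theorem also shows that the two sides of the dichotomy can be crossed: without analyticity, a branching specification may produce the limit of the linear case. In particular, the densities of $2143$, $3412$, $2413$ and $3142$ in $\sigma_n$ all tend to zero, although the class contains every permutation built from these patterns by substitution.

\subsection{Relation with previous works and proof tools}
From \cite{Universal,Dichotomy} we take the criterion for permuton convergence and the description of samples of $\mu^X$ by caterpillars. We replace substitution trees by planar maps. Links between pattern avoidance and maps go back at least to \cite{Bona}; see also \cite{BBF}.

Our maps are the \emph{colourful quadrangulations} of Bousquet-M\'elou and Elvey Price \cite{BE}, who introduced them to count planar Eulerian orientations. We rely on their singularity analysis of a series $R$. Budd \cite{Budd} related the same maps to rectilinear disks, with labels recording turning numbers, and labels play a similar role here. Cutting a map along loops is the method of \cite{BBG}, and solving the resulting equations by elliptic parametrization is classical \cite{Kostov,BBG,BBD}. The tree of clusters of vertices above a given height is a discrete cactus in the sense of \cite{CLM}.

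\subsection{Probabilistic lens}
The permutation is a spiral. Its points are the vertices of a quadrangulation with integer labels. As $m$ increases, the main cluster of vertices with labels at least $m$ loses vertices. Almost all of those lost at step $m$ are placed in one corner of what remains, and this corner turns by a right angle when $m$ increases by one.

Along the level lines surrounding a typical vertex, the labels behave like a long random walk. The vertex is lost when $m$ passes the minimum of this walk. For several typical vertices, these minima are far apart and equidistributed modulo $4$. The four corners are thus fed at the same rate, which produces the $X$.

\subsection{Outline of the paper}
Section~\ref{sec:frame} recalls the framework. Section~\ref{sec:perm} decomposes $25314$-avoiding permutations. Section~\ref{sec:maps} gives the bijection with maps and explains how to read positions from it. Section~\ref{sec:prob} proves Theorem~\ref{thm:main}, using estimates established in Appendix~\ref{sec:app}.

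\section{Our framework}\label{sec:frame}

We identify a permutation with its diagram, and we compare points by their heights. The permuton $\mu_\sigma$ is the probability measure on $[0,1]^2$ obtained by rescaling the diagram and spreading each point uniformly over its cell. Permutons carry the weak topology.

We use the following criterion from \cite{Universal}, restated in \cite[Section 3.1]{Dichotomy}. Random permutations of sizes tending to infinity converge in distribution to a permuton $\mu$ if and only if, for each $k$, the pattern formed by $k$ uniform points converges in distribution to the pattern formed by $k$ independent points of law $\mu$.

For $\mu^X$ the latter pattern is a \emph{uniform caterpillar}. List the $k$ points by decreasing distance from the center. Each point then lies north-east, south-east, south-west or north-west of all the later ones, and these directions are independent and uniform.

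Write $\CC=\Av(25314)$. This class is invariant under quarter turns. It is also closed under substitution, because $25314$ is simple. A permutation is \emph{indecomposable} if it is not a direct sum, or equivalently if its inversion graph is connected. Let $\HH$ be the set of indecomposable members of $\CC$. The \emph{components} of a permutation are its indecomposable direct summands.

\section{Permutation toolbox}\label{sec:perm}

\subsection{Hooks, segments and the lowest band}
An occurrence of $25314$ consists of five points $(a,b,e,c,d)$, listed from left to right, with $c<a<e<d<b$. A \emph{hook} consists of three points $(b,e,d)$, listed from left to right, with $e<d<b$. It \emph{covers} whatever lies horizontally between $e$ and $d$.

A \emph{gap} is the space between two consecutive columns or rows (an \emph{inner} gap), or beyond the extreme ones. A column gap is \emph{free} if no hook covers it. The free inner gaps cut $\sigma$ into \emph{segments}, and we denote the number of these gaps by $\alpha(\sigma)$. A row gap $y$ is \emph{active} if no hook above $y$ covers a point below $y$. For $\sigma\in\CC$, this means that a new leftmost point can be inserted at height $y$ without leaving $\CC$. The following facts are immediate.
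\begin{itemize}
\item A hook lies in one component, so the gaps between components are free or active.
\item The first inner column gap is free, and the top inner row gap is active.
\item If $y$ is active, then a higher row gap is active if and only if it is active in the part above $y$.
\end{itemize}
For $H\in\HH$ with $|H|\ge2$, let $\low(H)$ and $\up(H)$ be the parts of $H$ below and above its lowest active inner gap. If $|H|=1$, set $\low(H)=H$ and $\up(H)=\emptyset$.

\begin{lemma}\label{lem:band}
\begin{enumerate}
\item Let $H\in\HH$. The last segment of $H$ contains $\low(H)$ and starts with the first point of $\low(H)$. Moreover, $\alpha(H)$ is the number of segments of $\up(H)$ to the left of $\low(H)$.
\item Let $y<y'$ be consecutive active gaps of $\sigma\in\CC$, and let $G$ be the first component of the part above $y$. The points between $y$ and $y'$ form $\low(G)$. No point below $y$ lies horizontally inside the last segment of $G$.
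\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that a free inner gap $g$ has a point of $\low(H)$ on its left. Let $B$ be the first component of the part to the left of $g$. Every row gap inside $B$ is straddled by an inversion of $B$. As $g$ is free, no other point has its height within the range of $B$. Since $H$ is indecomposable, $B$ does not contain the lowest point of $H$.

The gap $y$ just below $B$ is therefore inside $\low(H)$, so some hook $(b,e,d)$ above $y$ covers a point $c$ below $y$. The point $c$ is to the right of $g$. Hence so is $d$, and so is $e$ because $g$ is free. Thus $b,e,d$ are above $B$, and any $a\in B$ completes an occurrence, a contradiction.

The other claims follow from two observations. A hook covering a gap to the left of $\low(H)$ lies in $\up(H)$, and the first point of $\low(H)$ sits in a free gap of $\up(H)$.

(2) No gap strictly between $y$ and $y'$ is active in the part above $y$. So the points between $y$ and $y'$ lie in $G$ and form $\low(G)$. The points below $y$ sit in free gaps of the part above $y$.
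\end{proof}

In particular, if $|H|\ge2$, the first point and all left-to-right maxima of $H$ lie in $\up(H)$. The \emph{degree} $\deg_H(b)$ of a left-to-right maximum $b$ is the number of active inner gaps that are below $b$ and above all earlier points. If $V_1,\dots,V_r$ are the components of $\up(H)$, the facts above give
\begin{equation}\label{eq:deg}
\deg_H(b)=\deg_{V_i}(b)+\mathbf 1_{\{b\text{ is the first point of }V_i\}}\qquad(b\in V_i).
\end{equation}

\subsection{Products and gluings}
The \emph{product} $H_1*H_2$ of $H_1,H_2\in\HH$ is obtained by inserting $H_1$ as a block to the left of $H_2$, in the row gap just above $\low(H_2)$.

Call $B\in\HH$ \emph{primitive} if $\alpha(B)=1$. Turn a primitive $B$ clockwise by a right angle and call the result $S$. The left-to-right maxima of $B$ become the right-to-left maxima $d_1,\dots,d_s$ of $S$, listed from left to right. Let $C$ be the set of other points of $S$. The active gaps of $B$ become the \emph{open} column gaps of $S$, namely those in which a new top point can be inserted without leaving $\CC$. There are $\deg(d_i)$ open inner gaps between $d_{i-1}$ and $d_i$, or to the left of $d_1$ if $i=1$. Primitivity of $B$ is equivalent to the following two properties of $S$.
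\begin{itemize}
\item[(P1)] The top point $d_1$ is not the first point.
\item[(P2)] For each inner row gap other than the top one, there are points $e,c,d$, from left to right, with $c$ below the gap and $e<d$ above it.
\end{itemize}

Take $H_1,\dots,H_s\in\HH$ with $|H_1|\ge2$. A \emph{gluing} of $H_1,\dots,H_s$ along $B$ is a permutation on $C\cup H_1\cup\dots\cup H_s$ built as follows.
\begin{itemize}
\item \emph{Columns.} Replace $d_i$ by the last segment of $H_i$. Distribute the other $\alpha(H_i)$ segments, in order, among the $\deg(d_i)$ open gaps just described. For $i=1$ we also use the leftmost gap of $S$, which must receive at least one segment.
\item \emph{Rows.} Replace $d_1$ by the rows of $H_1$. For $i\ge2$, replace $d_i$ by the rows of $\low(H_i)$. Put $\up(H_2),\dots,\up(H_s)$ on top, in this order.
\end{itemize}
The lower and upper parts of a gluing are
\[
P=C\cup\low(H_2)\cup\dots\cup\low(H_s),\qquad U=H_1\oplus\up(H_2)\oplus\dots\oplus\up(H_s).
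\]

\begin{proposition}\label{prop:dec}
Products and gluings belong to $\HH$. Each $H\in\HH$ with $|H|\ge2$ arises in exactly one way as a product or a gluing. Moreover:
\begin{enumerate}
\item for a product, $\low(H)=\low(H_2)$ and $\alpha(H)=\alpha(H_1)+\alpha(H_2)+1$;
\item for a gluing, $\low(H)=P$, and $\alpha(H)$ is the number of segments put in the leftmost gap;
\item the left-to-right maxima of $H$ are those of $H_1$ and those of the other $H_i$ with $|H_i|\ge2$. They keep their degrees, except that the degree of the first point increases by one.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Products.} A product is in $\CC$, because $H_1$ is inserted as a block in an active gap. Its inversion graph is connected. The part above $\low(H_2)$ is $H_1\oplus\up(H_2)$, so the gap above $\low(H_2)$ is active. The gaps inside $\low(H_2)$ remain inactive. Hence $\low(H)=\low(H_2)$.

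\smallskip
\emph{Gluings avoid the pattern.} Let $x\mapsto\bar x$ be the projection from $P$ to $S$ that sends $\low(H_i)$ to $d_i$. The part $P$ is an inflation of a pattern of $S$, so it is in $\CC$, and so is $U$. A hook of $U$ lies in one $H_i$ and covers no point of $P$. Any occurrence must therefore have $a,e,c\in P$, with $b\in H_i\cap U$ for some $i$, and $d\in P\cup H_i$.

Suppose that $i\ge2$ and $e\in\low(H_i)$. The points of $P$ to the right of $H_i$ are lower than $e$, so $d\in H_i$. Then $c$ lies in the last segment of $H_i$, so $c\in\low(H_i)$. Consequently $a\in\low(H_i)$, and the occurrence is inside $H_i$, which is impossible.

Otherwise $\bar e$ is below $d_i$, and so are $\bar a$ and $\bar c$. Put $\bar d=d_i$ if $d\in H_i$. Every interval of $2314$ with at least two points contains the first two points. Since $b$ separates $a$ from $e$, the points $\bar a,\bar e,\bar c,\bar d$ are distinct and form $2314$ in $S$. If $b$ is not in the last segment of $H_i$, it lies in an open gap between $\bar a$ and $\bar e$, which is impossible. If $b$ is in the last segment, then $(\bar a,d_i,\bar e,\bar c,\bar d)$ is an occurrence in $S$, which is also impossible.

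\smallskip
\emph{The lowest band of a gluing.} The first point $b$ of $H_1$ forms an inversion with every point of $P$, so the gluing is indecomposable. We have seen that the gap above $P$ is active. The gaps inside each $\low(H_i)$ with $i\ge2$ are inactive. For any other gap inside $P$, take $e,c,d$ from (P2), representing $d_1$ by the lowest point of $H_1$. Then the hook $(b,e,d)$ covers $c$. Hence $\low(H)=P$.

Items (1)--(3) now follow from Lemma~\ref{lem:band} and \eqref{eq:deg}. In both constructions $H_1$ is the first component of $\up(H)$. It lies entirely to the left of $\low(H)$ in a product, but not in a gluing, by (P1).

\smallskip
\emph{Decomposition, first case.} Let $H\in\HH$ with $|H|\ge2$. Put $P=\low(H)$ and $U=\up(H)$, and let $H_1$ be the first component of $U$. Assume that $H_1$ is entirely to the left of $P$, and let $H_2=H\setminus H_1$.

Suppose that some gap inside $P$ is active in $H_2$, and let $y$ be the highest one. In $H$, some hook $(b,e,d)$ above $y$ covers a point $c$ below $y$. Necessarily $b\in H_1$, and so $e,d\in P$. This contradicts Lemma~\ref{lem:band} applied to $H_2$, by which $e$ and $d$ lie in a segment that $c$ cannot enter.

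Thus no gap inside $P$ is active in $H_2$. A splitting of $H_2$ as a direct sum would then give one of $H$. So $H_2\in\HH$ and $H=H_1*H_2$.

\smallskip
\emph{Decomposition, second case.} Now some point of $P$ lies horizontally inside $H_1$. We define $H_2,H_3,\dots$ inductively, in such a way that each $H_i\cap U$ is a union of consecutive components of $U$. Let $Q_i$ be the set of points to the right of $H_i$. If $Q_i$ contains no point of $P$, it is empty because $H$ is indecomposable, and we stop with $s=i$. Otherwise, let $y$ be the highest active gap of $Q_i$ below the top point of $P\cap Q_i$. Let $H_{i+1}$ be the first component of the part of $Q_i$ above $y$.

By Lemma~\ref{lem:band}, $\low(H_{i+1})$ is the part of $P\cap Q_i$ above $y$, and the lower points sit in free gaps of $H_{i+1}$. The rows of $\low(H_{i+1})$ are consecutive in $H$. Indeed, a point with an intermediate height would be to the left of $Q_i$, and its height would be an active gap of $Q_i$.

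Let $C$ be the rest of $P$. Let $S$ consist of $C$, the lowest point $d_1$ of $H_1$, and one point $d_i$ of each $\low(H_i)$ with $i\ge2$. The $d_i$ are the right-to-left maxima of $S$, and (P1) holds. The segments of $H_i$ other than the last one lie above $S$, so they are in open gaps.

To check (P2), consider a gap $y$ inside $P$ that is not inside any $\low(H_i)$. Some hook $(b,e,d)$ above $y$ covers a point $c$ below $y$, and $e\in P$. If $e$ were in $\low(H_i)$, then $d$ would be in $H_i$ and $c$ in $\low(H_i)$, as above. So $e\in C$. If $d\in P$, take $(e,\bar c,\bar d)$. Otherwise $b$ and $d$ are in the same $H_i$, and we take $(e,c,d_i)$. Hence $H$ is a gluing.

Finally, this procedure recovers the data of any gluing. The part of $Q_i$ from $\low(H_{i+1})$ upwards is $H_{i+1}\oplus\up(H_{i+2})\oplus\cdots$, and its hooks cover no lower point. So the gap just below $\low(H_{i+1})$ is the gap $y$ selected above.
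\end{proof}

\section{Quadrangulation toolbox}\label{sec:maps}

\subsection{Loops and gaskets}
We consider planar maps whose vertices carry integer labels $\ell(v)$ that differ by $1$ along each edge. Labels are taken up to translation unless specified. A face is \emph{colourful} if it has degree four and labels $(j,j+1,j+2,j+1)$. By \emph{quadrangulation} we mean a map all of whose faces are colourful.

A \emph{patch} has an outer face whose labels alternate between two values, called \emph{lower} and \emph{upper}, and its other faces are colourful. It is rooted at a lower outer corner. We write $2\alpha$ for its outer degree. A single vertex is a patch with $\alpha=0$.

The \emph{level} of an edge is the mean of its two labels. In each colourful face, join the midpoints of edges of equal level. These arcs form disjoint simple closed curves, the \emph{loops}. The regions between loops are the nodes of a tree whose edges are the loops. All vertices in a region have the same label, which we call the label of the region.

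Deleting the edges crossed by a loop leaves two unrooted patches, its low and high \emph{sides}. Each face crossed by the loop has two edges on the boundary of one side and only a corner on the other. These faces thus form a cyclic word in two letters, the \emph{ring}, with one letter for every two outer edges of each side. Conversely, any two patches can be joined by any such word. This gives the following rule.

\smallskip
\noindent\textbf{Filling rule.} \emph{Fix one side, with outer degree $2\beta\ge2$, and a reference letter belonging to it. The other side and the ring are then described by a rooted patch, of outer degree $2\alpha$ say, and a composition of $\alpha$ into $\beta$ nonnegative parts. The data are the same whether the other side is high or low.}
\smallskip

Loops fall into two \emph{classes} according to their level modulo $2$. Deleting the edges crossed by the loops of one class leaves components called \emph{gaskets}. A gasket is a single vertex or has two labels, lower and upper. Its faces correspond to the adjacent loops of the class.

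The \emph{unsigned structure} of a class consists of its gaskets, with their lower and upper vertices, and of the rings joining them. Letters are matched with lower corners, each upper corner being identified with the preceding lower one. By the filling rule, a quadrangulation is an unsigned structure together with an arbitrary choice, for each loop of the class, of which side is higher.

An \emph{$m$-cluster} is a connected component of the subgraph of vertices with labels at least $m$. It is bounded by loops of level $m-\frac12$, whose low sides are its \emph{holes}. Two vertices are in the same $m$-cluster exactly when all regions on the path between them in the tree have labels at least $m$.

\subsection{The bijection}
A patch is \emph{good} if its outer labels are $0,1$ and all its labels are nonnegative. Single vertices are also good. A good patch with $\alpha=1$ is \emph{primitive}. It is either a single edge, or a quadrangulation of minimal label $0$ in which an edge of level $\frac12$ has been doubled.

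Let $Q$ be a good patch with at least one edge. List its outer corners in order as $c_0,c_0',c_1,c_1',\dots$, starting from the root. The \emph{root edge} joins $c_0$ to $c_0'$. There are two cases.

\smallskip
\emph{Product step.} If the root edge is a bridge, delete it. This leaves a patch $H_1$ containing the root vertex, and a patch $H_2$, which is a single vertex or is rooted at $c_1$. We have $\alpha(Q)=\alpha(H_1)+\alpha(H_2)+1$.

\smallskip
\emph{Gluing step.} Otherwise, the inner face along the root edge has labels $(0,1,2,1)$. Let $C$ be the $2$-cluster containing its vertex of label $2$. One hole of $C$, the \emph{root hole}, contains the outer face. Deleting the root edge from this hole gives a good patch $H_1$ with $\alpha(H_1)\ge1$. The other holes are good patches $H_2,\dots,H_s$.

Replace each hole by a single vertex $d_i$ of label $1$, erasing the letters of the hole from its ring, and subtract $1$ from all labels. The face along the root edge has been erased, and its position marks an edge at $d_1$. Double this edge. We obtain a primitive patch $B(C)$ whose vertices of label $0$ are $d_1,\dots,d_s$. If $C$ is a single vertex, $B(C)$ is a single edge.

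For $i\ge2$, choose a reference letter by any rule depending only on $B(C)$. The filling rule then roots $H_i$ and gives a composition of $\alpha(H_i)$ into $\deg(d_i)$ parts. For $i=1$, read the ring starting after the erased face. It distributes the remaining $\alpha(H_1)-\alpha(Q)$ letters of the hole among $\deg(d_1)$ places. Together with $\alpha(Q)\ge1$, this is a composition of $\alpha(H_1)$. Any data of this form come from a unique $Q$.

\smallskip
We insert some harmless randomness. Let $\xi_0,\xi_1,\dots$ be independent and uniform in $[0,1)$. In a gluing step at depth $r$ of the recursion below, we move the root of each $H_i$ with $i\ge2$ forward by $\lfloor\xi_r\alpha(H_i)\rfloor$ lower corners, and keep the composition. The step remains bijective.

\begin{proposition}\label{prop:bij}
For every value of $(\xi_r)$, there is a bijection $\Sigma$ from good patches to $\HH$ that identifies vertices with points and preserves $\alpha$. For patches with at least one edge, it sends the root vertex to the first point and the vertices of label $0$ to the left-to-right maxima, and it preserves their degrees.
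\end{proposition}

\begin{proof}
We use induction on the size, simultaneously for all sequences $(\xi_r)$. In a product step, put $\Sigma(Q)=\Sigma(H_1)*\Sigma(H_2)$. In a gluing step, glue the $\Sigma(H_i)$ along $\Sigma(B(C))$, using the compositions to distribute the segments. All these patches are smaller than $Q$.

By Proposition~\ref{prop:dec} and the induction hypothesis, the data on the two sides correspond bijectively and give the same value of $\alpha$. In both steps the root vertex gains one edge and the other vertices of label $0$ keep their degrees. A single vertex $H_i$ with $i\ge2$ has label $1$. This agrees with item (3) of Proposition~\ref{prop:dec}.
\end{proof}

\subsection{Reading positions}
Let $Q$ be primitive. The recursion treats each $2$-cluster $C$ in exactly one gluing step. In that step, $H_2,\dots,H_s$ are the holes of $C$ that do not contain the root of $Q$. The $3$-clusters inside $C$ become $2$-clusters of $B(C)$, and so on.

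Every $m$-cluster $C$ with $m\ge2$ thus gets a primitive patch $B(C)$, in which its holes are contracted and its labels are lowered by $m-1$. For $m=1$, put $B(C)=Q$. Each $\Sigma(H_i)$ is a pattern of the product or gluing that it enters. It follows that
\begin{equation}\label{eq:rot}
\text{the pattern of $C$ in $\Sigma(Q)$ is its pattern in $\Sigma(B(C))$, turned clockwise $m-1$ times.}
\end{equation}

Consider clusters $C_m\supset C_{m+1}\supset C_{m+2}$, where the indices give their thresholds and $m\ge1$. Let $p\in C_m\setminus C_{m+1}$ be a vertex outside the root hole of $C_{m+2}$. In the gluing step of $C_{m+1}$, which takes place inside $B(C_m)$, the vertex $p$ belongs to some $H_i$ with $i\ge2$. Call $p$ \emph{exceptional} if it belongs to $\low(\Sigma(H_i))$.

\begin{lemma}\label{lem:pos}
If $p$ is not exceptional, then it lies north-east of all points of $C_{m+2}$ in $\Sigma(B(C_m))$.
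\end{lemma}

\begin{proof}
The point $p$ is in $\up(\Sigma(H_i))$, so it is above $C_{m+1}$. Now look at the gluing step of $C_{m+2}$ inside $B(C_{m+1})$. The vertex $d_i$ has label $0$ and lies in a hole other than the root hole. Hence it belongs to the upper part of that gluing, and it is above the first point $t$ of that gluing. The points of $C_{m+2}$ are below $t$.

The vertex $t$ also has label $0$, so $t=d_j$ for some $j<i$. After the quarter turn, $C_{m+2}$ is to the left of $d_j$. In the gluing step of $C_{m+1}$, all of $H_i$ is placed to the right of $d_j$.
\end{proof}

To control exceptional points, let $\gamma$ be a loop and $p$ a vertex. Let $\Gamma$ be the gasket adjacent to $\gamma$ on the side of $p$, and let $f$ be the face of $\Gamma$ corresponding to $\gamma$. Suppose that $\Gamma$ has an edge and that $p$ lies beyond another face $f^*$ of $\Gamma$. An upper corner of $f$ is \emph{close} if, walking forward along $f$ from this corner, we reach an upper vertex incident to $f^*$ before meeting an upper leaf of $\Gamma$. Let $\varphi(\gamma,p)$ be the proportion of close corners among the upper corners of $f$. In all other situations put $\varphi(\gamma,p)=0$. This number depends only on the unsigned structure of the class of $\gamma$.

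\begin{lemma}\label{lem:exc}
In the above setting, assume that $\ell(p)>m$. Let $\gamma$ be the loop bounding the hole of $C_{m+1}$ that contains $p$. Then the probability, over $(\xi_r)$, that $p$ is exceptional is at most $\varphi(\gamma,p)$.
\end{lemma}

\begin{proof}
The outer corners of $H_i$ correspond to the corners of $f$. The root $c_0$ of $H_i$ is uniform, because the variable $\xi_r$ used at this step is independent of the steps leading to it.

By Proposition~\ref{prop:dec}, we find $\low(\Sigma(H_i))$ by repeatedly passing to $H_2$ in product steps, until we reach a single vertex or a gluing step. After $j\ge1$ such passages, the contour of the current patch is a closed subwalk of the contour of $H_i$ starting at $c'_{j-1}$. If this patch has an edge, its root edge is $c_jc'_j$. In particular, the process ends with a single vertex as soon as it meets an upper leaf.

That single vertex has label $m$ in $Q$, so it is not $p$. If $p$ is exceptional, the process therefore ends with a gluing step at some edge $c_jc_j'$. The point $p$ lies beyond the loop of level $m+\frac12$ that passes through the inner face along this edge. This loop crosses an edge at the vertex of $c'_j$, so that vertex is incident to $f^*$. Hence $c_0'$ is close.
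\end{proof}

\section{Probabilities of caterpillars}\label{sec:prob}

Let $Q$ be uniform among the quadrangulations with $n$ vertices named $p_0,\dots,p_{n-1}$, and let $n!\,u_n$ be the number of these. Thus $u_n$ counts unrooted quadrangulations, weighted by the inverse of their number of automorphisms. Put $L=\log n$. The next proposition is proved in Appendix~\ref{sec:app}.

\begin{proposition}\label{prop:est}
\begin{enumerate}
\item We have $u_n\asymp(4\pi)^n/(n^3L^2)$.
\item Uniformly in $d$, we have $\PP(\ell(p_1)-\ell(p_0)=d)=O(1/L)$.
\item The expected number of loops separating $\{p_0,p_1\}$ from $\{p_2,p_3\}$ is $O(L)$.
\item We have $\EE\sum_\gamma\varphi(\gamma,p_1)=O(L)$, where $\gamma$ runs over the loops separating $p_0$ from $p_1$.
\end{enumerate}
\end{proposition}

Root $Q$ at a uniform edge among those incident to a vertex of minimal label, and double this edge. Let $\tau_n=\Sigma(Q)$, with labels translated so that their minimum is $0$. We first prove that $\mu_{\tau_n}$ converges to $\mu^X$. In the rest of the argument we normalize labels by $\ell(p_0)=0$.

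We use two consequences of the filling rule.
\begin{itemize}
\item[(S1)] Given the unsigned structure of a class, the orientations of its loops are independent and fair. Along a path in the tree, the labels of the gaskets thus follow a simple random walk with steps $\pm2$.
\item[(S2)] Suppose that a loop around $p_i$ is selected by a rule depending only on its outside and its ring. Given these and the names inside, the inside is a uniform patch with prescribed outer degree. Unless it is a single vertex, we may reflect its labels and move its root by one corner. Hence $\ell(p_i)$ is symmetric about the mean of its two outer labels.
\end{itemize}

\subsection{A star with long legs}
Fix $K\ge k\ge2$ and mark the vertices $p_0,\dots,p_K$. Call a quantity \emph{negligible} if it tends to $0$ when we first take $\limsup_{n\to\infty}$ and then let $K\to\infty$.

The \emph{leg} of $p_i$ is the sequence of loops that separate $p_i$ from all the other marked vertices, ordered towards $p_i$. Removing all legs from the subtree spanned by the marked vertices leaves a subtree, the \emph{center}. Its loops have at least two marked vertices on each side. Let $m_i$ be the smallest label of a region on the leg of $p_i$ inside its first loop. If the leg is empty, put $m_i=\ell(p_i)$.

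\begin{lemma}\label{lem:star}
Outside an event of negligible probability, the following hold for $1\le i\le k$.
\begin{enumerate}
\item The leg of $p_i$ has at least $L^{1.7}$ loops of each class.
\item All labels of the center exceed $m_i+L^{0.7}$, and $\ell(p_i)>m_i$.
\item The root vertex is not inside the first loop of the leg.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:est}(3), the center has $O_K(L)$ loops on average. It has at most $K+1$ leaves. By (S1) and Kolmogorov's inequality, its labels differ by at most $L^{0.6}$ with probability tending to one.

By Proposition~\ref{prop:est}(2), the marked labels differ pairwise by more than $3L^{0.9}$ with probability tending to one. At most one of them is then within $L^{0.9}$ of a label of the center. By exchangeability, this happens to $p_i$ with probability at most $1/(K+1)+o(1)$.

A walk with fewer than $L^{1.7}$ steps moves by $L^{0.9}/2$ with probability $o(1)$, which gives (1). A walk with at least $L^{1.7}$ steps, with probability tending to one, descends by $L^{0.8}$ and ends far above its minimum. This gives (2). The root lies inside at most one leg, so (3) follows from exchangeability.
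\end{proof}

\subsection{Equidistribution of the minima}
For an integer random variable $Z$ and a $\sigma$-field $\GG$, put
\[
\Delta(Z\mid\GG)=\sum_a\bigl|\PP(Z=a\mid\GG)-\PP(Z=a-1\mid\GG)\bigr|.
\]
Let $\GG_i$ be generated by the outside and the ring of the first loop of the leg of $p_i$. If the leg is empty, let $\GG_i$ contain all the information. The variables $m_j$ with $j\ne i$ are $\GG_i$-measurable.

\begin{lemma}\label{lem:shift}
For $1\le i\le k$, the expectation of $\Delta(m_i\mid\GG_i)$ is negligible.
\end{lemma}

\begin{proof}
We first treat $\ell(p_i)$. Fix a class. Condition further on the outside and the ring of the first loop of this class in the leg. Condition also on the number $\nu$ of later loops of the class, and on whether the gasket of $p_i$ is a single vertex.

Assign to each gasket the mean $\lambda$ of its lower and upper labels. A single vertex counts as lower if we enter it upwards, and as upper otherwise. By (S1), the value of $\lambda$ for the gasket of $p_i$ is reached by a simple random walk with $\nu$ steps. If this gasket has an edge, then $\ell(p_i)$ is equally likely to be $\lambda+\frac12$ or $\lambda-\frac12$. This follows by reflecting the inside of the last loop of the class, which preserves all the conditioning. If the gasket is a single vertex, the choice is determined by the last step of the walk. In both cases the conditional probabilities satisfy
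\[
\sum_\lambda\bigl|\PP(\ell(p_i)=\lambda+\tfrac12)-\PP(\ell(p_i)=\lambda-\tfrac12)\bigr|=O\bigl((1+\nu)^{-1/2}\bigr),
\]
where $\lambda$ runs over one residue class of half-integers modulo $2$. The two classes of loops account for all half-integers. By Lemma~\ref{lem:star}(1), $\EE\,\Delta(\ell(p_i)\mid\GG_i)$ is negligible.

We pass to $m_i$ by a reflection principle. All probabilities are now conditional on $\GG_i$. Let $b$ be the label of the region just inside the first loop. For $a<b$, the event $\{m_i\le a\}$ says that the leg has a first loop descending to label $a$. The inside of this loop has outer labels $a-1$ and $a$, unless it is the single vertex $p_i$. Let $x_a$ be the probability of this last event. By (S2),
\[
\PP(m_i\le a)=2\,\PP(\ell(p_i)\le a-1)+x_a .
\]
Moreover $\sum_ax_a\le\PP(\ell(p_i)=m_i)$. Taking differences twice gives
\[
\Delta(m_i\mid\GG_i)\le2\Delta(\ell(p_i)\mid\GG_i)+4\,\PP(\ell(p_i)=m_i)+2\,\PP(m_i\ge b-1).
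\]
The last two terms have negligible expectation by Lemma~\ref{lem:star}(2).
\end{proof}

The law of $(m_1,\dots,m_k)$ thus changes negligibly in total variation when one coordinate is increased by one. Consequently, up to negligible errors,
\begin{equation}\label{eq:unif}
\begin{gathered}
\text{the $m_i$ differ pairwise by at least $2$, and their residues modulo $4$}\\
\text{are independent, uniform, and independent of their relative order.}
\end{gathered}
\end{equation}

\subsection{Extracting a caterpillar}
Assume that the conclusions of Lemma~\ref{lem:star} hold. For $m$ at most the smallest label of the center, let $C_m$ be the $m$-cluster containing the center. Then $p_i\in C_{m_i}\setminus C_{m_i+1}$. The hole of $C_{m_i+2}$ containing $p_i$ is inside the leg, so it is not the root hole.

Also, $m_i$ is larger than the minimal label $\ell_{\min}$ of $Q$. Indeed, a region of minimal label is a single vertex and a leaf of the tree, whereas $\ell(p_i)>m_i$. So Lemmas~\ref{lem:pos} and~\ref{lem:exc} apply to $p_i$, with $m=m_i-\ell_{\min}$.

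\begin{lemma}\label{lem:rare}
The probability that $p_i$ is exceptional is negligible.
\end{lemma}

\begin{proof}
The loop in Lemma~\ref{lem:exc} is the first loop of the leg that descends to $m_i$. Fix a class, and let $\gamma_1,\dots,\gamma_\nu$ be the loops of this class in the leg. If our loop belongs to the class, it is $\gamma_T$, where $T$ is the first time at which the walk of (S1) attains its minimum.

Given the unsigned structure, we have $\PP(T=t)\le C/\sqrt{(t+1)(\nu-t+1)}$. The numbers $\varphi_t=\varphi(\gamma_t,p_i)$ are then fixed and lie in $[0,1]$. Therefore
\[
\sum_t\PP(T=t)\,\varphi_t\le C'\Bigl(\frac1\nu\sum_t\varphi_t\Bigr)^{1/2}.
\]
We have $\EE\sum_t\varphi_t=O(L)$ by Proposition~\ref{prop:est}(4), and $\nu\ge L^{1.7}$ by Lemma~\ref{lem:star}. Summing over the two classes proves the claim.
\end{proof}

Let $\tilde\tau_n$ be $\tau_n$ turned clockwise $\ell_{\min}$ times. Order $p_1,\dots,p_k$ by increasing $m_i$. Outside an event of negligible probability, all the points after $p_i$ in this order belong to $C_{m_i+2}$. By Lemmas~\ref{lem:pos} and~\ref{lem:rare} and by \eqref{eq:rot}, the point $p_i$ then lies in one corner of all of them in $\tilde\tau_n$. This corner is the north-east one, turned clockwise $m_i-1$ times. By \eqref{eq:unif}, the pattern of $p_1,\dots,p_k$ is a uniform caterpillar, up to a negligible error.

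The law of this pattern does not depend on $K$, so it converges as $n\to\infty$. Given $\tilde\tau_n$ and $p_0$, the points $p_1,\dots,p_k$ are uniform among the other points. The criterion of Section~\ref{sec:frame} shows that $\mu_{\tilde\tau_n}$ converges to $\mu^X$. This limit is deterministic and invariant under quarter turns, so
\begin{equation}\label{eq:tau}
\mu_{\tau_n}\longrightarrow\mu^X\quad\text{in probability.}
\end{equation}

\subsection{Back to permutations and conclusion of the proof of Theorem~\ref{thm:main}}
Let $N\ge1$ be the number of edges of $Q$ incident to a vertex of minimal label. Given two distinct such edges, double each of them. In each new digon, attach to the lower vertex a leaf with a label smaller by one. The result is a quadrangulation with $n+2$ vertices, and the two leaves are its only vertices of minimal label. Hence
\[
u_n\,\EE[N(N-1)]\le2u_{n+2}.
\]
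By Proposition~\ref{prop:est}(1), it follows that $\EE[N^2]=O(1)$.

By Proposition~\ref{prop:bij}, the number of primitive permutations of size $n$ is $b_n=u_n\EE[N]$, which is of the order of $u_n$. A uniform primitive permutation is obtained from $\tau_n$ by biasing the law of $Q$ by $N/\EE[N]$. By the Cauchy--Schwarz inequality, \eqref{eq:tau} also holds for uniform primitive permutations.

Finally, let $\sigma\in\CC$ have size $n$. Put a new highest point and then a new lowest point in front of it. The result is in $\CC$ and is primitive, since the two new points and the last point form a hook. This map is injective, and it changes the permuton by $o(1)$. The class $\CC$ has at least $b_n$ elements of size $n$, and $b_{n+2}=O(b_n)$. So the proportion of these elements whose permuton is outside a given neighborhood of $\mu^X$ tends to zero. This proves Theorem~\ref{thm:main}. \qed

\appendix
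\section{Complex analysis toolbox}\label{sec:app}

\subsection{Generating series of patches}
Let $P_\alpha(z)$ count patches of outer degree $2\alpha$ by vertices, so that $P_0=z$. The formula \eqref{eq:M} below is equivalent to one in \cite{BE}. We derive it because we need the intermediate equations.

Put $T(u)=\sum_\alpha P_\alpha u^{-\alpha-1}$, and write $\tilde F(u)=F(1-u)$ for any $F$. By the filling rule, the fillings of a face of degree $2\beta$ with a given orientation are counted by
\[
g_\beta=\sum_\alpha\binom{\alpha+\beta-1}{\alpha}P_\alpha=[u^{\beta-1}]\tilde T(u).
\]
Delete the root edge of a patch. If it is not a bridge, delete also the filling of the adjacent inner face of the outer gasket. For $\alpha\ge1$ this gives
\[
P_\alpha=\sum_{\alpha_1+\alpha_2=\alpha-1}P_{\alpha_1}P_{\alpha_2}+2\sum_{\beta\ge1}g_\beta P_{\alpha+\beta-1}.
\]
In particular, a patch with $n$ vertices has $\alpha<n$.

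Write $\equiv$ for equality up to a series in $z$ whose coefficients have at most a simple pole at $u=0$. The recursion reads $T\equiv T^2+2T\tilde T$. Hence $M=T+\tilde T$ satisfies $M(1-M)\equiv0$. The series $M$ is invariant under $u\mapsto1-u$ and is $O(u^{-2})$ at infinity. Therefore $u(1-u)M(1-M)$ is a series $R(z)$ independent of $u$. Solving for $M$ and taking the residue at $u=0$, we obtain
\begin{equation}\label{eq:M}
M=\sum_{j\ge0}\frac{\Cat_jR^{j+1}}{(u(1-u))^{j+1}},\qquad z=\Omega(R):=\sum_{j\ge0}\frac1{j+1}\binom{2j}{j}^2R^{j+1}.
\end{equation}
The series $T$ is the polar part of $M$ at $0$. In particular $P_1=(z-R)/2$.

\subsection{The series $R$}
Put $z_c=1/(4\pi)$, $\eps=1-z/z_c$ and $\mathcal L=|\log\eps|$. By \cite[Theorem 1.2 and Section 8]{BE}, the series $R$ is analytic in a $\Delta$-domain at $z_c$, and
\begin{equation}\label{eq:R}
1-16R\sim\frac{4\eps}{\log(1/\eps)}\quad(z\to z_c),\qquad -[z^n]R\sim\frac{z_c^{-n}}{4n^2\log^2n}.
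\end{equation}
For $n\ge3$, the coefficient $[z^n]P_1$ counts quadrangulations with a marked edge, so it equals $2(n-2)u_n$. This proves Proposition~\ref{prop:est}(1).

We have $\Omega'(R)=2\mathsf K/\pi$, where $\mathsf K$ is the complete elliptic integral of the first kind with squared modulus $16R$. So $\Omega$ is analytic outside the slit $[1/16,\infty)$. Its boundary values on $(1/16,\infty)$ have real part larger than $z_c$, because $\operatorname{Re}\mathsf K>0$ there. The identity $\Omega(R(z))=z$ then shows that $R$ avoids the slit on the closed disk of radius $z_c$, except at $z_c$. By \eqref{eq:R} and compactness, $R$ avoids the slit on a smaller $\Delta$-domain, in which we work from now on. Near $z_c$, the argument of $1-16R$ stays away from $\pm\pi$, and
\begin{equation}\label{eq:Rder}
R'=\frac1{\Omega'(R)}=O(\mathcal L^{-1}),\qquad R''=-R'^3\,\Omega''(R)=O(|\eps|^{-1}\mathcal L^{-2}).
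\end{equation}

We write $\langle F\rangle_n=z_c^n[z^n]F$. We use the following transfer theorem \cite[Theorem VI.3]{FS}. If $F$ is analytic in a $\Delta$-domain and is $O(|\eps|^{-a}\mathcal L^{b})$, then $\langle F\rangle_n=O(n^{a-1}\log^bn)$. The estimate is uniform over families of functions that obey the same bound on the domain.

\subsection{Balanced loops and close corners}
Put $x=u/(1-u)$. For $k\ge0$, set
\[
A_k=\sum_\alpha P_\alpha\,[u^\alpha]x^k=\sum_j\Cat_j\binom{2j}{j-k}R^{j+1}.
\]
The second expression follows from \eqref{eq:M}. Differentiating it gives
\[
A_k'=\frac{R'}{2\pi}\int_{-\pi}^{\pi}\frac{\cos k\theta}{\sqrt{1-16R\cos^2(\theta/2)}}\,d\theta .
\]
Near $z_c$ we have $|1-16R\cos^2(\theta/2)|\ge c\,(|1-16R|+\theta^2)$. So the integral is $O(\mathcal L)$, and its derivative in $R$ is $O(|1-16R|^{-1})$, uniformly in $k$. By \eqref{eq:R} and \eqref{eq:Rder}, $A_k''=O(|\eps|^{-1}\mathcal L^{-1})$. Away from $z_c$, the functions $A_k''$ are uniformly bounded. Hence
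\begin{equation}\label{eq:A}
\langle A_k''\rangle_n=O(1/\log n)\qquad\text{uniformly in }k .
\end{equation}
We also have $A_k'\le A_0'=1$ on $[0,z_c]$, and $\langle A_k\rangle_n=0$ for $k\ge n$.

\begin{proof}[Proof of Proposition~\ref{prop:est}(3)]
Two sides of outer degrees $2\alpha$ and $2\beta$ can be joined by a ring with total weight $\frac1{\alpha+\beta}\binom{\alpha+\beta}{\alpha}$. A side containing two marked vertices has positive outer degree. Moreover,
\[
\sum_{\alpha,\beta\ge1}\frac1{\alpha+\beta}\binom{\alpha+\beta}{\alpha}u^\alpha v^\beta=\sum_{k\ge1}\frac1k\Bigl(\frac u{1-u}\Bigr)^k\Bigl(\frac v{1-v}\Bigr)^k .
\]
The configurations to be counted therefore have generating series $2z^4\sum_{k\ge1}(A_k'')^2/k$. By \eqref{eq:A}, its normalized $n$th coefficient is $O(L\cdot n/L^2)$. We divide by $n^4z_c^nu_n\asymp n/L^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:est}(4)]
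Let $f$ and $f^*$ have degrees $2\alpha$ and $2\beta$. We count configurations with a marked close corner, with weight $1/\alpha$. Let $r$ be the number of upper corners passed before reaching the first upper vertex $v$ incident to $f^*$. Remove the fillings of $f$ and $f^*$, each of which contains one marked vertex. Split $v$ in two, along the corner reached and a corner of $f^*$. This merges the two faces. We get a patch of outer degree $2(\alpha+\beta)$ with a marked upper corner, preceded by $r$ upper corners that are not leaves.

Attach upper leaves at two of the $r$ lower corners in this stretch. They can be recognized as the first two upper leaves met when walking backwards, so we obtain $\binom r2$ distinct patches, and the operation is injective for fixed $r$. If $r\le1$, attach both leaves just before the marked corner. Since $\sum_{r\ge2}1/\binom r2$ converges, the total weight is at most a constant times
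\begin{equation}\label{eq:contact}
[z^{n+1}]\sum_{\alpha,\beta\ge1}\frac1\alpha\,g_\alpha'\,g_\beta'\,P_{\alpha+\beta+2}.
\end{equation}

The identity $(1-u)^{-\beta}=(1+x)^\beta$ gives $g_\beta=\sum_k\binom\beta kA_k$. Hence $g'_\beta(z_c)\le2^\beta$, and $\langle g_\beta'\rangle_n=O(2^\beta/(n\log n))$ by \eqref{eq:A}. Furthermore,
\[
\sum_{\alpha\ge1}2^\alpha P_\alpha=2\sum_{k\ge1}A_k=\frac{1-\sqrt{1-16R}}8-z
\]
has normalized coefficients $O(n^{-3/2})$. Since a patch with $n$ vertices has outer degree less than $2n$, it follows that
\[
\sum_{\alpha,\beta\ge1}\frac{2^{\alpha+\beta}}\alpha\langle P_{\alpha+\beta+2}\rangle_n=O(n^{-3/2}\log n).
\]
In each term of \eqref{eq:contact}, one of the three factors contributes a power of $z$ that is at least $n/3$. Bound that factor by its coefficient estimate, and the other two by their values at $z_c$. This shows that \eqref{eq:contact} is $O(z_c^{-n}/(nL))$. We divide by $n^2u_n\asymp z_c^{-n}/(nL^2)$.
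\end{proof}

\subsection{Two vertices with the same label}
Take the outer labels of a patch to be $0$ and $1$. Let $V_{h,\alpha}$ count patches of outer degree $2\alpha$ with a marked, unweighted vertex of label $2h$ or $2h+1$. We set $V_{h,0}=\mathbf 1_{h=0}$ and $V_h(u)=\sum_\alpha V_{h,\alpha}u^{-\alpha-1}$. Let $\mathsf K'$ be the complementary elliptic integral, and let $\nome=e^{-\pi\mathsf K'/\mathsf K}$ be the nome.

\begin{lemma}\label{lem:two}
We have
\[
J(z):=V_{0,1}+V_{1,1}=\frac12-\frac{R'}2\cdot\frac{1+\nome^2}{1-\nome^2}.
\]
\end{lemma}

\begin{proof}
Put $E_h=\tilde V_{h-1}+\tilde V_{h+1}$ and $Y=1-2M=\sqrt{1-4R/(u(1-u))}$. Marking a vertex in the recursion for patches gives $V_h\equiv2MV_h+TE_h$. Since $2T=1-Y-2\tilde T$, this can be written as
\[
Y\,(2V_h+E_h)\equiv0 .
\]

Fix a small $z>0$. The number of patches grows at most exponentially, so $\sum_hV_h$ converges absolutely for $|u|\ge1/4$. Let $t=(1-\sqrt{1-16R})/2$. The last relation says that $2V_h+E_h$ equals a function analytic in $|u|<3/4$, divided by $\sqrt{u(u-t)}$. Hence $V_h$ extends to the complement of $[0,t]$. The sum of its two boundary values on this slit is $-E_h$.

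Let $D$ be the sphere minus the slits $[0,t]$ and $[1-t,1]$. Put $\Psi_h=V_h+\tilde V_{h+1}$ on $D$. By the above, the form $\Psi_h(u)\,du$ continues across $[0,t]$ into $\Psi_{h-1}(u')\,du'$, where $u'=1-u$.

Define $w$ on $D$ by $w(1/2)=1$ and
\[
d\log w=\frac{R'\,du}{u(1-u)Y}.
\]
The period around $[0,t]$ is $2\pi i$, since $1/(u(1-u)Y)=\partial_RM$. The integral from $t$ to $1/2$ is $2\mathsf K'R'=\pi\mathsf K'/\mathsf K$. So $w$ is the standard conformal map from $D$ onto the annulus $\nome<|w|<1/\nome$. It satisfies $w(1-u)=1/w(u)$ and $w(\infty)=-1$, and its two boundary values on $[0,t]$ have product $\nome^2$.

Use the coordinate $W=\nome^{-2h}w$ on the $h$th copy of $D$. The forms $\Psi_h\,du$ then glue into one meromorphic form on $\mathbb C\setminus\{0\}$, which is regular at the ends of the slits. Its only poles come from $u=\infty$ in the copies $h=0$ and $h=-1$. They are simple, with residue $-1$ at $W=-1$ and residue $1$ at $W=-\nome^2$.

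On the line $\operatorname{Re}u=1/2$, the function $u^2\Psi_h$ tends to zero uniformly as $|h|\to\infty$. So the quotient of our form by $dW/W$ tends to zero on the circles $|W|=\nome^{-2h}$. By the maximum principle, the form equals
\[
d\log\frac{W+\nome^2}{W+1}.
\]
Near $u=\infty$ we have $\Psi_0=u^{-1}+Ju^{-2}+O(u^{-3})$ and $\log(-w)=R'\bigl(u^{-1}+\tfrac12u^{-2}\bigr)+O(u^{-3})$. Comparing the expansions gives the formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:est}(2)]
The nome is analytic in $R$ outside the slit and has modulus less than one there. So $J$ is analytic in our $\Del	ta$-domain. With $s=2\mathsf K'R'$, Lemma~\ref{lem:two} reads
\[
J=\frac12-\frac{s\coth s}{4\mathsf K'} .
\]
The function $\mathsf K'$ is analytic and nonzero at $R=1/16$, and $s\coth s=1+O(s^2)$ is even in $s$. By \eqref{eq:Rder}, $J'=O(|\eps|^{-1}\mathcal L^{-3})$. Hence $\langle J\rangle_n=O(1/(nL^3))$.

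Let $N_j$ be the number of vertices of label $j$. Every vertex is incident to an edge, so $\sum_jN_j^2$ is at most the number of pairs formed by an edge and a vertex having one of its two labels. These pairs are counted by $zV_{0,1}$. Therefore
\[
\EE\sum_jN_j^2\le\frac{[z^{n-1}]J}{u_n}=O(n^2/L).
\]
The Cauchy--Schwarz inequality gives the same bound for $\EE\sum_jN_jN_{j+d}$, for every $d$.
\end{proof}

\end{document}
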